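\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Frankl's Conjecture for graphs of treewidth 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the graph form of Frankl's Union-Closed Conjecture for all graphs of
treewidth at most $3$, answering a question of Bruhn, Charbit, Schaudt and
Telle. We also prove it for graphs of maximum average degree less than $3$, and
hence for planar graphs without $4$-cycles. Both results come from a version of
the injection of Abdollahi, Woodroofe and Zaimi in which several maps
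compensate for one another's failure to be injective.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

\subsection{Frankl's Conjecture for graphs}

Graphs in this paper are finite and simple. Frankl's Union-Closed Conjecture
asserts that if a finite family of finite sets is closed under union and has a
nonempty member, then some point lies in at least half of its members. Call a
vertex of a graph \emph{rare} if it belongs to at most half of the maximal
stable sets. Bruhn, Charbit, Schaudt and Telle \cite{BCST} showed that the
conjecture is equivalent to the following statement.

\begin{conjecture}[Frankl's Conjecture, graph form]\label{conj:Frankl}
Every graph with at least one edge has two adjacent rare vertices.
\end{conjecture}

The history of the problem is surveyed in \cite{BS}. Since that survey, Gilmer
\cite{Gilmer} has proved the set form with a positive constant in place of
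$\frac12$. The constant has been raised to a little over $0.38$; see
\cite{Liu,CS,Jiang} and their references. The bound $\frac12$ itself is known
only for special classes, such as families of very small height \cite{Tian}.

Conjecture~\ref{conj:Frankl} is easy for graphs that are not bipartite. In
\cite{BCST} it is verified for chordal bipartite graphs, for bipartitioned
circular interval graphs, for series-parallel graphs, and (using work of
Vaughan \cite{Vaughan}) for graphs of maximum degree $3$. That paper ends by
asking about three further classes: planar graphs, regular graphs, and graphs
of treewidth $3$.

\subsection{Treewidth}

A graph has \emph{treewidth} at most $k$ if it is a subgraph of a chordal graph
with no clique on $k+2$ vertices. The series-parallel case of
Conjecture~\ref{conj:Frankl} is the case of treewidth at most $2$. Our main
theorem settles the question about treewidth $3$.

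\begin{thm}\label{thm:Main}
If $G$ has at least one edge and has treewidth at most $3$, then $G$ satisfies
Conjecture~\ref{conj:Frankl}.
\end{thm}

Examples include all subgraphs and subdivisions of Halin graphs and of planar
$3$-trees, as well as many nonplanar graphs; see \cite{Bodlaender} for
background. In the language of sets, Theorem~\ref{thm:Main} has the following
consequence. No bound is placed on the sizes of the generating sets, or on the
number of them through a point.

\begin{cor}\label{cor:Sets}
Let $\F$ consist of all unions of the nonempty finite sets $M_1,\dots,M_r$,
where $r\geq1$. If the incidence graph between these sets and their points has
treewidth at most $3$, then some point lies in at least half of the members of
$\F$.
\end{cor}

\subsection{Modular elements, injections, and rare vertices}

Our starting point is the argument by which Abdollahi, Woodroofe and Zaimi
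\cite{AWZ} proved Frankl's Conjecture for subgroup lattices. They take two
join-irreducibles $x,y$ and a left-modular element $m\neq\hat1$ with
$m\vee x\vee y=\hat1$. The map $\alpha\mapsto m\wedge\alpha$ is then injective
on the elements above both $x$ and $y$, and one may arrange that its values lie
above neither. Consequently one of $x,y$ lies below at most half of the
lattice. Earlier arguments with two points appear in work of Sarvate and Renaud
\cite{SR}, and in \cite{BCST}.

Now let $G$ be bipartite with classes $X$ and $Y$. Write $N(B)$ for the set of
vertices having a neighbor in $B$. The sets $N(B)$ with $B\subseteq Y$ form a
lattice under reverse inclusion. Taking the meet with the neighborhood of a
vertex $a\in Y$ is the map
\[
S\longmapsto S\cup N(a).
\]
If this map is injective on the sets that avoid two given neighbors of $a$,
then one of these neighbors is rare.

Injectivity can fail for every $a$ and every pair of its neighbors, even in
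treewidth $3$. This happens when $G$ is the cube with each edge subdivided
once, and $X$ is the set of subdividing vertices. However, a failure that is
caused by a vertex of degree $2$ produces a set that the map at its other
neighbor does not use. By working with many maps at once, we obtain:

\begin{thm}[Main Technical Theorem]\label{thm:Tech}
Let $G$ be a bipartite graph with classes $X,Y$ and no isolated vertices. Let
$A\subseteq Y$ be nonempty, and let $C\subseteq X$ be a set of vertices of
degree at most $2$ with $N(C)\subseteq A$. Suppose that for each $a\in A$,
either
\begin{enumerate}
\item[(i)] there are $x_a,y_a\in N(a)\setminus C$, possibly equal, such that
\[
N\bigl(N(a)\setminus C\bigr)=N(x_a)\cup N(y_a),\quad\text{or}
\]
\item[(ii)] $N(a)\subseteq C$.
\end{enumerate}
Then $N(A)$ contains a rare vertex.
\end{thm}

In particular, the condition on $a$ holds whenever $a$ has at most two
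neighbors outside $C$.

The two extreme cases of Theorem~\ref{thm:Tech} were known. The case where $A$
is a single vertex and $C$ is empty is a lemma of \cite{BCST}. The case where
$A=Y$ and $C=X$ amounts to Knill's theorem \cite{Knill} on union-closed
families generated by the edges of a graph. Our proof also uses the method of
Poonen \cite{Poonen}, in which a weight is summed over all sets that agree
outside of a fixed set.

\subsection{Other graphs}

A counting argument shows that every sufficiently sparse bipartite graph has
sets $A$ and $C$ as in Theorem~\ref{thm:Tech}. This gives our second
application.

\begin{thm}\label{thm:Sparse}
If $G$ has at least one edge, and every nonempty subgraph of $G$ has average
degree less than $3$, then $G$ satisfies Conjecture~\ref{conj:Frankl}.
\end{thm}

A bipartite planar graph with no $4$-cycle has no cycle of length less than
$6$. By Euler's formula, its subgraphs have average degree less than $3$. Since
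only bipartite graphs are at issue, we deduce:

\begin{cor}\label{cor:Planar}
Every planar graph with at least one edge and no $4$-cycle satisfies
Conjecture~\ref{conj:Frankl}.
\end{cor}

This is only a partial answer to the question of \cite{BCST} on planar graphs.
We do not settle the general planar case, nor the case of regular graphs.

\subsection{Organization}

Section~\ref{sec:Treewidth} contains the translation between stable sets and
unions, two local criteria for a rare vertex, and the deduction of
Theorem~\ref{thm:Main} from Theorem~\ref{thm:Tech}. We prove
Theorem~\ref{thm:Tech} in Section~\ref{sec:Tech}, and then apply it to obtain
Theorem~\ref{thm:Sparse}.

\section{Stable sets, separators, and treewidth}\label{sec:Treewidth}

We will show that a smallest counterexample to Theorem~\ref{thm:Main} has a
very restricted piece cut off by at most three vertices, and find a rare vertex
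in or next to that piece. We start with some standard reductions.

\subsection{Maximal stable sets and unions}\label{sub:Dictionary}

The facts in this subsection are known from \cite{BCST}, and we include the
short arguments.

A maximal stable set is obtained by choosing one in each component, so rarity
can be tested within a component. Two vertices are \emph{twins} if they have
the same neighborhood. A maximal stable set contains both of two twins or
neither. Deleting one twin thus gives a bijection on maximal stable sets, and
does not affect the rarity of any remaining vertex.

No stable set contains both ends of an edge, so every edge has a rare end. If
no edge has two rare ends, then the rare vertices and the remaining vertices
form a bipartition. Thus a counterexample to Conjecture~\ref{conj:Frankl} is
bipartite, and has a class with no rare vertex. For Theorems~\ref{thm:Main}
and~\ref{thm:Sparse}, it therefore suffices to prove the following for the
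graphs in question:
\begin{equation}\label{eq:Goal}
\begin{minipage}{0.8\textwidth}
If $G$ is connected and bipartite with at least one edge, and $X$ is either of
its classes, then $X$ contains a rare vertex.
\end{minipage}
\end{equation}

From now on $G$ is bipartite with classes $X$ and $Y$, and
\[
\F=\{N(B):B\subseteq Y\}.
\]
If $I$ is a maximal stable set, then $X\setminus I=N(I\cap Y)$ belongs to $\F$.
This defines a bijection from the maximal stable sets to $\F$, with inverse
\[
S\longmapsto (X\setminus S)\cup\{b\in Y:N(b)\subseteq S\}.
\]
So a vertex of $X$ is rare exactly when it lies in at least half of the members
of $\F$. In particular, Corollary~\ref{cor:Sets} follows from
Theorem~\ref{thm:Main}.

We write $[x\in S]$ for the number that is $1$ if $x\in S$ and $0$ otherwise.
If a positive linear combination of some of the functions
$S\mapsto[x\in S]-\frac12$ has nonnegative sum over $\F$, then one of the
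vertices $x$ involved is rare.

For $M\in\F$, we call the fibers of the map $S\mapsto S\cup M$ on $\F$ the
\emph{$M$-fibers}. The members of an $M$-fiber agree outside of $M$. Exactly
one of them contains $M$, and we call it the \emph{top} of the fiber.

\subsection{Witnesses and tripods}

Our first criterion is the injection of \cite{AWZ}, with left-modularity
replaced by a condition that can be read off from the graph.

\begin{lem}[Witness Lemma]\label{lem:Witness}
Let $a\in Y$, let $x,y\in N(a)$ be possibly equal, and put
$L=Y\setminus(N(x)\cup N(y))$. Suppose that every $b\in L$ sharing a neighbor
with $a$ has a \emph{witness}, that is, a vertex $q_b\in X\setminus N(a)$ with
$N(q_b)\cap L=\{b\}$. Then $x$ or $y$ is rare.
\end{lem}

\begin{proof}
Let $\F_0$ consist of the members of $\F$ containing neither $x$ nor $y$, and
$\F_2$ of those containing both. Each $S\in\F_0$ is a union of sets $N(b)$ with
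$b\in L$. If $b\in L$ shares a neighbor with $a$, then $N(b)\subseteq S$ if and
only if $q_b\in S$. Hence $S\setminus N(a)$ determines $S\cap N(a)$, and
$S\mapsto S\cup N(a)$ is an injection from $\F_0$ to $\F_2$. It follows that
\[
\sum_{S\in\F}\bigl([x\in S]+[y\in S]-1\bigr)=|\F_2|-|\F_0|\geq0.\qedhere
\]
\end{proof}

Let $Z$ be a set of three vertices, and let $a\in Y\setminus Z$. We say that
$a$ is a \emph{tripod on $Z$} if it has three distinct neighbors $a_z$, for
$z\in Z$, such that
\begin{itemize}
\item $a_z=z$ when $z\in X$,
\item $N(a_z)=\{a,z\}$ when $z\in Y$, and
\item all other neighbors of $a$ have degree $1$.
\end{itemize}
The vertex $a_z$ is the \emph{foot} of $a$ at $z$.

\begin{lem}\label{lem:Tripods}
If $a$ and $b$ are tripods on the same set $Z$, and $N(a)\neq N(b)$, then one
of their feet is rare.
\end{lem}

\begin{proof}
Put $M=N(a)\cup N(b)$ and
\[
\psi(S)=\sum_{z\in Z}\bigl([a_z\in S]+[b_z\in S]-1\bigr).
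\]
It is enough to show that $\psi$ has nonnegative sum on each $M$-fiber. Fix
such a fiber, and call a member \emph{plain} if it contains neither $N(a)$ nor
$N(b)$. Members that are not plain have $\psi\geq0$, and the top has $\psi=3$.

A plain set $S$ meets $M$ only in feet. Moreover, $a_z\in S$ if and only if
$b_z\in S$. This is trivial for $z\in X$, while for $z\in Y$ both conditions
say that $N(z)\subseteq S$. So within the fiber, $S$ is determined by its
\emph{type} $\tau(S)=\{z\in Z:a_z\in S\}$, and $\psi(S)=2|\tau(S)|-3$.

Suppose that $r$ plain sets have a type of size $1$. Their pairwise unions are
$\binom r2$ plain sets with types of size $2$. The plain sets of nonempty type
therefore contribute at least $\binom r2-r$ to the sum. This number is at least
$-1$, and is $0$ when $r=0$. There is at most one plain set of empty type, and
the top cancels its contribution of $-3$.

We are thus finished unless the fiber has both a plain set $S_0$ of empty type
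and a plain set $S_1$ with a type of size $1$. In that case, it suffices to
find a member with $\psi\geq1$ that is neither plain nor the top. If $Z$ meets
$X$, then $S_0\cup N(a)$ and $S_0\cup N(b)$ both have $\psi\geq1$. They are
distinct, since $S_0\cap M=\emptyset$, and so one of them is not the top. If
$Z\subseteq Y$, then $S_1\cup N(a)$ contains exactly one foot of $b$, and has
$\psi=1$.
\end{proof}

\subsection{Pieces with small boundary}

For a set $K$ of vertices, let $\partial K=N(K)\setminus K$. We use treewidth
only through the following consequence of the usual elimination ordering.

\begin{lem}\label{lem:Piece}
Suppose that $G$ is connected, has treewidth at most $3$, and has $|Y|\geq2$.
Then there are a connected set of vertices $P$ and a vertex $c\in P$ such that
\begin{enumerate}
\item $|P\cap Y|\geq2$ and $|\partial P|\leq3$, and
\item every component $K$ of $P\setminus\{c\}$ has $|K\cap Y|\leq1$ and
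$|\partial K|\leq3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a chordal graph on the same vertices that contains $G$ and has no
clique of size $5$. Order the vertices so that the later neighbors in $H$ of
any vertex form a clique. For a vertex $v$, consider the subgraph of $G$
induced by $v$ and all earlier vertices, and let $P_v$ be the component
containing $v$.

Any $w\in\partial P_v$ comes after $v$, and is joined to $v$ by a path whose
interior vertices come before $v$. A shortest such path in $H$ is a single
edge, as otherwise its earliest vertex could be bypassed. Thus $w$ is a later
neighbor of $v$ in $H$, and so $|\partial P_v|\leq3$.

For the last vertex $v$, the set $P_v$ contains every vertex. So there is a
first vertex $c$ with $|P_c\cap Y|\geq2$, and we take $P=P_c$. A component of
$P\setminus\{c\}$ with last vertex $u$ is equal to $P_u$, and $u$ comes before
$c$. This gives (2).
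\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

Suppose that \eqref{eq:Goal} fails for a graph $G$ of treewidth at most $3$,
and choose $G$ with as few vertices as possible. Then $X$ has no rare vertex,
and $G$ has no twins. By Lemma~\ref{lem:Witness}, we have $|Y|\geq2$. Take $P$
and $c$ from Lemma~\ref{lem:Piece}, and put $Z=\partial P$. Every component $K$
of $P\setminus\{c\}$ satisfies
\[
c\in\partial K\subseteq Z\cup\{c\}.
\]
A component that does not meet $Y$ is a single vertex of $X$. We next describe
the other components.

\medskip
\noindent\textbf{Claim.} \emph{If a component $K$ contains a vertex $a\in Y$,
then $\partial K$ is a stable set of size $3$, and $a$ is a tripod on
$\partial K$.}

\smallskip
Since $K$ is connected and $K\cap Y=\{a\}$, every vertex of $X$ in
$K\cup\partial K$ is adjacent to $a$. For $z\in\partial K$, we may thus define
a nonempty subset of $N(a)$ by
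\[
D_z=\begin{cases}\{z\}&\text{if }z\in X,\\
N(z)\cap N(a)&\text{if }z\in Y.\end{cases}
\]
If $b\neq a$ shares a neighbor $p$ with $a$, then $N(b)$ contains some $D_z$:
take $z=b$ when $p\in K$, and $z=p$ when $p\notin K$. So if a set
$\{x,y\}\subseteq N(a)$ met every $D_z$, then Lemma~\ref{lem:Witness} would
apply with no witnesses required. Hence $|\partial K|=3$, and the three sets
$D_z$ are pairwise disjoint.

If $z\in\partial K\cap X$ were adjacent to $z'\in\partial K\cap Y$, then $z$
would lie in both $D_z$ and $D_{z'}$. Thus $\partial K$ is stable, and
$D_z\subseteq K$ for each $z\in\partial K\cap Y$. By disjointness, every vertex
of such a set $D_z$ has neighborhood $\{a,z\}$. There are no twins, so $D_z$ is
a single vertex. Finally, a neighbor of $a$ that is in none of the sets $D_z$
lies in $K$ and has no neighbor in $\partial K$, so it has degree $1$. This
proves the claim.

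\medskip
Let $K_1,\dots,K_d$ be the components that meet $Y$, and let $a_i$ be the
vertex of $Y$ in $K_i$. Write $\partial K_i=\{c\}\cup Z_i$, where $Z_i$ is a
$2$-element subset of $Z$. By Lemma~\ref{lem:Tripods}, the sets $Z_i$ are
distinct. As $|Z|\leq3$, we see that $d\leq3$, that any two of the $Z_i$ meet,
and that $Z=Z_1\cup Z_2$ if $d\geq2$. By the claim, $c$ has no neighbor in any
$Z_i$.

\medskip
\noindent\textbf{Case 1:} $c\in X$. Here $d=|P\cap Y|\geq2$, and so
$N(c)=\{a_1,\dots,a_d\}$. We apply Lemma~\ref{lem:Witness} to $a_1$, taking $x$
and $y$ to be its feet at the two vertices of $Z_1$.

A vertex of $L$ that shares a neighbor with $a_1$ must be adjacent to $c$, so
it is $a_j$ for some $j\neq1$. Choose $z\in Z_1\cap Z_j$. If $z$ were in $X$,
then it would be one of $x,y$ and also be adjacent to $a_j$, contrary to
$a_j\in L$. So $z\in Y$. Then $z$ is adjacent to $x$ or $y$, and hence
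$z\notin L$. The foot of $a_j$ at $z$ has neighborhood $\{a_j,z\}$, and is
therefore a witness for $a_j$. It follows that $x$ or $y$ is rare, a
contradiction.

\medskip
\noindent\textbf{Case 2:} $c\in Y$. Here $d\geq1$. Let $e_i$ be the foot of
$a_i$ at $c$. Then $N(e_i)=\{a_i,c\}$, and $e_i$ is the only neighbor of $c$ in
$K_i$. Every further neighbor of $c$ either lies in
$Z\setminus(Z_1\cup\dots\cup Z_d)$, or is by itself a component of
$P\setminus\{c\}$. Call a neighbor $f$ of the latter kind a \emph{link} if it
has degree at least $2$, and put $W_f=N(f)\setminus\{c\}$. By
Lemma~\ref{lem:Piece}(2), the set $W_f$ consists of one or two vertices of
$Z\cap Y$. Distinct links have distinct sets $W_f$, as there are no twins.

Suppose that $W_f\subseteq Z_i$ for some link $f$. Write $Z_i=\{u,v\}$ with
$u\in W_f$. We apply Lemma~\ref{lem:Witness} to $a_i$, with $x=e_i$ and with
$y$ the foot of $a_i$ at $v$. The only vertex of $L$ that can share a neighbor
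with $a_i$ is $u$. Neither $c$ nor $v$ lies in $L$, so if $u\in L$ then $f$ is
a witness for $u$. This gives a rare vertex in $X$. We conclude that no $W_f$
is contained in any $Z_i$.

Let $R$ be the set of neighbors of $c$ that differ from $e_1$ and have degree
at least $2$. There are three possibilities.
\begin{itemize}
\item If $d=3$, then there are no links, and $R=\{e_2,e_3\}$.
\item If $d=2$, then only one subset of $Z$ of size at most $2$ lies in neither
$Z_1$ nor $Z_2$. So $R$ consists of $e_2$ and at most one link.
\item If $d=1$, write $Z_1=\{u,v\}$. When $Z=Z_1$, the set $R$ is empty.
Otherwise, let $Z=\{u,v,w\}$. For $w\in X$, there are no links and
$R\subseteq\{w\}$. For $w\in Y$, the set $R$ consists of links $f$ with $W_f$
among $\{w\}$, $\{u,w\}$ and $\{v,w\}$.
\end{itemize}
Thus either $|R|\leq2$, or else $|R|=3$ and the neighborhood of one member of
$R$ is contained in that of another. So if $R$ is nonempty, then there are
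$x,y\in R$ with $N(R)=N(x)\cup N(y)$.

Now let $A=\{a_1,c\}$, and let $C$ consist of $e_1$ together with the vertices
of degree $1$ in $N(A)$. The vertex $a_1$ has at most two neighbors outside
$C$, while $N(c)\setminus C=R$. By Theorem~\ref{thm:Tech}, there is a rare
vertex in $X$. This contradiction completes the proof. \qed

\section{Proof of Theorem~\ref{thm:Tech}}\label{sec:Tech}

Deleting one of two twins in $C$ preserves the hypotheses, so we assume that no
two vertices of $C$ are twins. If some $a\in A$ has degree at most $2$, then
Lemma~\ref{lem:Witness} applies with $\{x,y\}=N(a)$. So we also assume that all
vertices of $A$ have degree at least $3$.

We attach to each $a\in A$ a function $\varphi_a$ on $\F$ and a number
$t_a\geq1$. If $a$ satisfies (i), then we put
\[
\varphi_a(S)=[x_a\in S]+[y_a\in S]-1,\qquad t_a=1.
\]
If $a$ satisfies (ii) and has degree $k$, then we put
\[
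\varphi_a(S)=\frac{2\,|S\cap N(a)|-k}{k-2},\qquad t_a=\frac{k}{k-2}.
\]
In both cases $\varphi_a$ is a positive linear combination of functions
$[x\in S]-\frac12$ with $x\in N(a)$. It is therefore enough to prove that
\begin{equation}\label{eq:Total}
\sum_{a\in A}\ \sum_{S\in\F}\varphi_a(S)\geq0.
\end{equation}

We will use the following properties, which hold for all $a\in A$ and $S\in\F$.
\begin{enumerate}
\item[(a)] If $N(a)\subseteq S$, then $\varphi_a(S)=t_a$.
\item[(b)] If $N(a)\setminus S$ is a single vertex of $C$, then
$\varphi_a(S)=1$.
\item[(c)] If $S\cap N(a)=\emptyset$, then $\varphi_a(S)=-t_a$. Otherwise,
$\varphi_a(S)\geq-1$.
\item[(d)] If $\varphi_a(S)<0$, then $S\cap N(a)\subseteq C$.
\end{enumerate}
All are immediate, except for (d) when $a$ satisfies (i). In that case, any
vertex of $S\cap N(a)$ outside $C$ lies in some $N(b)\subseteq S$. By (i), the
vertex $b$ is adjacent to $x_a$ or $y_a$, and so $\varphi_a(S)\geq0$.

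Say that $b\in A$ \emph{lends} at $S$ if $N(b)\setminus S$ is a single vertex
$p$ of $C$. If this vertex $p$ has a second neighbor $a$, necessarily in $A$,
then say that $a$ \emph{borrows} at $S$. Since the vertices of $C$ have degree
at most $2$, each lender at $S$ accounts for at most one borrower at $S$. Let
$\ell(a)$ and $\beta(a)$ be the numbers of members of $\F$ at which $a$ lends
and borrows, respectively. Summing over $S$, we get
\begin{equation}\label{eq:Balance}
\sum_{a\in A}\beta(a)\leq\sum_{a\in A}\ell(a).
\end{equation}

Now fix $a\in A$ and an $N(a)$-fiber. Let $S_1,\dots,S_r$ be the members of the
fiber on which $\varphi_a$ is negative. In the situation of \cite{AWZ},
injectivity would give $r\leq1$. We show instead that $a$ borrows at all but at
most one of these sets.

Indeed, take any two of them, and name them $S$ and $S'$ so that there is a
vertex $p\in S'\setminus S$. The two sets agree outside $N(a)$, so $p\in N(a)$.
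Choose $b\in Y$ with $p\in N(b)\subseteq S'$. By (a) we have $b\neq a$, and by
(d) we have
\[
p\in N(a)\cap N(b)\subseteq S'\cap N(a)\subseteq C.
\]
Hence $b\in A$, and every vertex of $N(a)\cap N(b)$ has neighborhood $\{a,b\}$.
As $C$ has no twins, we get $N(a)\cap N(b)=\{p\}$. The rest of $N(b)$ lies in
$S'\setminus N(a)=S\setminus N(a)$. Thus $N(b)\setminus S=\{p\}$, and $a$
borrows at $S$. So $a$ borrows at one or both of any two of the sets $S_i$, as
required.

At most one member of the fiber is disjoint from $N(a)$. When $r\geq1$, it
follows from (c) that
\[
\varphi_a(S_1)+\dots+\varphi_a(S_r)\geq-t_a-(r-1).
\]
The top of the fiber contributes $t_a$, by (a). Each member at which $a$ lends
contributes $1$, by (b), and is different from the top. All remaining members
contribute nonnegative amounts. So the sum of $\varphi_a$ over the fiber is at
least the number of members at which $a$ lends, less the number at which it
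borrows. The same is clearly true when $r=0$. Adding over the fibers gives
\[
\sum_{S\in\F}\varphi_a(S)\geq\ell(a)-\beta(a).
\]
Together with \eqref{eq:Balance}, this proves \eqref{eq:Total}. \qed

\subsection{Sparse graphs}

For Theorem~\ref{thm:Main}, we needed Theorem~\ref{thm:Tech} only with $|A|=2$.
Allowing $A$ to be large yields a criterion that involves nothing but degrees.

\begin{prop}\label{prop:Count}
Let $G$ be a bipartite graph with classes $X,Y$, with $e\geq1$ edges, and with
no isolated vertices. Let $n_j$ be the number of vertices of degree $j$ in $X$.
If
\[
e-n_1-n_2<3\,|Y|,
\]
then $X$ contains a rare vertex.
\end{prop}

\begin{proof}
Suppose that $X$ has no rare vertex. For a nonempty set $A\subseteq Y$, let
$C(A)$ consist of the vertices of $X$ that have degree at most $2$ and have all
of their neighbors in $A$. By Theorem~\ref{thm:Tech}, some $a\in A$ has at
least three neighbors outside $C(A)$.

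Begin with $A=Y$. Choose such a vertex $a$, mark its edges to the vertices
outside $C(A)$, and remove $a$ from the set $A$, leaving the graph unchanged.
Repeat until $A$ is empty. This marks at least $3\,|Y|$ edges. A vertex
$p\in X$ of degree at most $2$ lies in $C(A)$ when the first of its neighbors
is chosen, so one edge at $p$ is never marked. Hence $3\,|Y|\leq e-n_1-n_2$, a
contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:Sparse}).]
Suppose that \eqref{eq:Goal} fails for a graph $G$ as in the theorem. Delete
the vertices of degree $1$ in $X$. The resulting subgraph has classes $X'$ and
$Y$, and has $e'=e-n_1$ edges. Proposition~\ref{prop:Count} gives
$3\,|Y|\leq e'-n_2$, while summing the degrees in $X'$ gives
$3\,|X'|\leq e'+n_2$. Therefore
\[
3\bigl(|X'|+|Y|\bigr)\leq2e',
\]
and the subgraph has average degree at least $3$, contrary to hypothesis.
\end{proof}

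\end{document}
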